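\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\XX{\widetilde{X}}
\newcommand\Id{\operatorname{Id}}
\newcommand\dist{\operatorname{dist}}
\newcommand\one{\mathbf{1}}
\newcommand\av[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Riesz transforms for arbitrary weights]{Riesz transforms in one dimension for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights $w$ on the real line for which the Riesz transform $\nabla L^{-1/2}$ of $L=-w^{-1}\frac{d}{dr}w\frac{d}{dr}$ is bounded on $L^p(w\,dr)$. We assume only that $w$ and $1/w$ are locally integrable. For $p>2$ the answer consists of a weak reverse H\"older inequality for $1/w$ and, when $1/w$ is integrable, the integrability of $w^{-1/(p-1)}$. The weights $(1+|r|)^{d-1}$ were treated by Hassell and Sikora.

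The characterization extends to all intervals, with Dirichlet or Neumann conditions. We also find the optimal powers of the reverse H\"older constant in upper and lower bounds for the norm, and we characterize restricted weak type.
\end{abstract}

\maketitle

\section{Introduction}

Hassell and Sikora \cite{HS} computed, by means of Bessel functions, the exact range of $p$ for which the Riesz transform on the line with measure $(1+|r|)^{d-1}dr$ is bounded on $L^p$. The range is $1<p<d$ if $d>2$, it is $1<p\le2$ if $d=2$, and it is $1<p<d/(d-1)$ if $1<d<2$. In this paper we solve the same problem for every weight. We require no smoothness, volume doubling, Poincar\'e inequality or asymptotic behaviour, and the answer involves only integrals of powers of the weight $w$. Some of its consequences cannot be seen from power weights. For example:

\begin{itemize}
\item For every $p_0>2$ there is a smooth weight for which the range is exactly $1<p\le p_0$. This is impossible if $1/w$ is not integrable (Corollaries~\ref{closed} and \ref{open}).
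\item For monotone or unimodal weights the Riesz transform is bounded for all $1<p<\infty$, with a bound depending on $p$ alone (Corollary~\ref{unimodal}).
\item The range does not change when $w$ is multiplied by a measurable function bounded above and away from zero (Corollary~\ref{stable}).
\end{itemize}

To state the main result, call $w\colon\R\to(0,\infty)$ a \emph{weight} if $w$ and $1/w$ are locally integrable. Put $d\mu=w\,dr$, $\nabla f=f'$ and $L=\nabla^*\nabla$, where the adjoint is taken in $L^2(\mu)$. Every bounded interval $I$ splits into three consecutive intervals of equal $\mu$-measure, and we write $I^\flat$ for the middle one.

\begin{theorem}\label{mr}
Let $w$ be a weight and $2<p<\infty$. The Riesz transform $\nabla L^{-1/2}$ is bounded on $L^p(\R,w\,dr)$ if and only if both of the following conditions hold.
\begin{enumerate}
\item[(i)] There is a constant $K$ such that
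$$
\Big(\frac1{\mu(I^\flat)}\int_{I^\flat}w^{1-p}\,dr\Big)^{1/p}\le K\Big(\frac1{\mu(I)}\int_I w^{-1}\,dr\Big)^{1/2}
$$
for every bounded interval $I$ with $\int_Iw^{-1}dr\le\frac12\int_\R w^{-1}dr$.
\item[(ii)] Either $\int_\R w^{-1}dr=\infty$ or $\int_\R w^{-1/(p-1)}dr<\infty$.
\end{enumerate}
If $\int_\R w^{-1}dr=\infty$ and $K$ is the best constant in {\rm(i)}, then
$$
C_p^{-1}K\le\|\nabla L^{-1/2}\|_{p\to p}\le C_pK^p,
$$
where $C_p$ depends only on $p$. Neither exponent of $K$ can be improved.
\end{theorem}

For $1<p\le2$ no condition is needed. This is a special case of the recent theorem of Chen, Jiang, Li and Li \cite[Theorem 5.1]{CJLL}, and we include a short one-dimensional proof. For the weights of \cite{HS}, condition (i) produces the threshold when $d\le2$, and condition (ii) produces it when $d>2$.

Strichartz \cite{Str} asked on which complete manifolds, and for which $p$, the Riesz transform is bounded. After \cite{CJLL} the question concerns $p>2$. Boundedness for all such $p$ holds under nonnegative Bakry--\'Emery curvature \cite{Ba}, and on complete manifolds satisfying a pointwise gradient bound for the heat semigroup \cite{CDLY}. Criteria in terms of $L^p$ gradient estimates, or of reverse H\"older inequalities for gradients of harmonic functions, were given by Shen \cite{Sh} for uniformly elliptic operators, and in \cite{ACDH, CJKS} under doubling and a Poincar\'e inequality. On the line these two hypotheses together mean that $w\in A_2$ \cite{BBK}, which already excludes $(1+|r|)^{d-1}$ for $d\ge2$. Condition (i) is of reverse H\"older type, since $1/w$ is the gradient of a harmonic function. Condition (ii) concerns the Hodge projector, whose role as an obstruction appears in \cite{CCH} and \cite[Section 6.3]{HS}.

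The work closest to ours extends \cite{HS} to weights with different powers at the two ends. Nix \cite{Ni} treated the case where the smaller dimension is $2$. He \cite{He1} treated the remaining cases and proved restricted weak type at the threshold; see also \cite{He2} for Grushin operators with power degeneracy. The arguments of \cite{HS, Ni, He1} rest on explicit resolvent kernels. To our knowledge, no necessary and sufficient condition was previously known for general weights.

Our proof uses volume rather than distance as the coordinate. In that coordinate the Riesz transform satisfies a mean oscillation estimate, modulo multiples of $1/w$, with a constant independent of the weight (Proposition~\ref{osc}). A stopping time argument in the manner of Lerner \cite{Le} (see also \cite{BFP}), combined with Gehring's lemma, then gives sufficiency. Necessity comes from a single family of test functions. We do not consider potentials or higher dimensions.

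%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{One-dimensional operators}\label{opdef}

\subsection{Operators on an interval}
Let $X=(x_-,x_+)\subset\R$ be an open interval with Lebesgue measure, and let $b\in L^2_{\rm loc}(X)$ be positive almost everywhere. All functions are real valued, and $(\cdot,\cdot)$ is the inner product of $L^2$. Set
$$
\nabla u=\frac{u'}{b},\qquad s(E)=\int_Eb^2\,dx .
$$
For locally absolutely continuous $u$ we have
\begin{equation}\label{cs}
|u(x)-u(y)|\le s([x,y])^{1/2}\|\nabla u\|_2 .
\end{equation}
Suppose that $b^2$ is integrable near an end of $X$. Then every $u$ with $u,\nabla u\in L^2$ has a limit there. If the end is infinite, the limit is zero. If it is finite, we may require the limit to be zero (Dirichlet condition) or leave it unrestricted (Neumann condition), and we fix such a choice. We call an end \emph{grounded} if $b^2$ is integrable near it and it is either infinite or carries the Dirichlet condition. All other ends are \emph{free}.

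Let $V$ be the space of locally absolutely continuous $u$ with $u,\nabla u\in L^2(X)$ which vanish at the grounded ends. The operator $\nabla$ with domain $V$ is closed and densely defined, and we put $L=\nabla^*\nabla$. Formally $Lu=-(b^{-2}u')'$. The space $V$ is stable under composition with Lipschitz functions vanishing at $0$, and $\|\nabla u\|_2^2$ is a Dirichlet form. Hence $\lambda^2(L+\lambda^2)^{-1}$ preserves positivity and is a contraction on every $L^p$, $1\le p\le\infty$.

We write $\XX$ for the union of $X$ and the closed half-lines beyond its finite grounded ends, and we put
$$
S=\begin{cases}s(X)&\text{if both ends are grounded},\\ \infty&\text{otherwise}.\end{cases}
$$
Functions on $X$, including $b$, are extended by zero to $\R$. Thus $b\in L^2_{\rm loc}(\XX)$, every finite end of $\XX$ is a free end of $X$, and $\XX=\R$ if $S<\infty$.

\subsection{The volume coordinate}\label{volume}
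Given a weight $w$ on $\R$, put $x=\int_0^rw$ and $b(x)=1/w(r)$. Then $\mu$ becomes Lebesgue measure on an interval $X$, the derivative $d/dr$ becomes $\nabla$, and $b^p\,dx=w^{1-p}\,dr$. Since $dr=b\,dx$, the Cauchy--Schwarz inequality shows that $b^2$ is not integrable near a finite end of $X$. Therefore
$$
\XX=X,\qquad S=\int_\R w^{-1}\,dr .
$$
The same substitution applies to weights on any interval. In particular, our setting contains all the operators of \cite[Section 2]{HS}.

\subsection{The Riesz transform and the Hodge projector}
The Riesz transform $R=\nabla L^{-1/2}$ is the partial isometry in the polar decomposition $\nabla=RL^{1/2}$. Thus $R^*\nabla=L^{1/2}$, $\nabla^*=L^{1/2}R^*$, and
\begin{equation}\label{rtfor}
Rf=\frac2\pi\int_0^\infty\nabla(L+\lambda^2)^{-1}f\,d\lambda
\end{equation}
as an improper integral in $L^2$. The Hodge projector $\Pi=RR^*$ is the orthogonal projection onto the closure of $\nabla V$. The next lemma is a version of the computation in \cite[Section 6.3]{HS}.

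\begin{lemma}\label{hodge}
If $S=\infty$ then $\Pi=\Id$. Otherwise $\Pi f=f-S^{-1}(f,b)b$.
\end{lemma}

\begin{proof}
Every $\xi\in L^2$ with compact support in $X$ and $(\xi,b)=0$ belongs to $\nabla V$. So any function orthogonal to $\nabla V$ is a multiple of $b$. If $b\in L^2$, then $(\nabla u,b)=u(x_+)-u(x_-)$. This vanishes for all $u\in V$ exactly when both ends are grounded.
\end{proof}

We put $H_p=1$ if $S=\infty$. Otherwise we put
$$
H_p=S^{-1}\|b\|_p\|b\|_{p'}=\|\Id-\Pi\|_{p\to p},\qquad \frac1p+\frac1{p'}=1 .
$$
In either case $H_p\ge1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reverse H\"older inequalities}

\subsection{Admissible intervals}
For a bounded interval $J$, let $aJ$ be the concentric interval of length $a|J|$. We write
$$
\av{f}{p,J}=\Big(\frac1{|J|}\int_J|f|^p\Big)^{1/p},\qquad M_pf(x)=\sup_{J\ni x}\av{f}{p,J},\qquad M=M_1 .
$$
Recall that $M$ is of weak type $(1,1)$ with constant $2$, and that $\|M\|_{p\to p}\le2p'$.

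We call $J$ \emph{admissible} if $\overline{3J}\subset\XX$ and $s(3J)\le S/2$. Subintervals of admissible intervals are admissible. For $2<p\le\infty$, let $K_p$ be the smallest constant, possibly infinite, such that
$$
\av{b}{p,J}\le K_p\av{b}{2,3J}\quad\text{for all admissible }J.
$$
Lebesgue's differentiation theorem gives $K_p\ge1$. In the situation of Section~\ref{volume}, $K_p$ is the best constant in Theorem~\ref{mr}(i).

\subsection{Self-improvement}
Part (a) below is Gehring's lemma \cite{Ge} in the quantitative form of Iwaniec \cite{Iw}, and part (b) goes back to \cite{IN}. We give the proofs in the form we need.

\begin{lemma}\label{gehring}
Let $2<p<\infty$ and suppose that $K=K_p<\infty$.
\begin{enumerate}
\item[(a)] We have $K_{p+\epsilon}\le C_pK$ for $\epsilon=\epsilon_pK^{-p}$, where $\epsilon_p\in(0,1]$ depends only on $p$.
\item[(b)] We have $\av{b}{2,J}\le C_{p,K}\av{b}{1,3J}$ for all admissible $J$.
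\item[(c)] If $S<\infty$ then $b\in L^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J$ be admissible and $I=2J$. The triple of each quarter of $I$ lies in $3J$, so $\av{b}{p,I}\le CK\av{b}{2,3J}$. We may assume that $\av{b}{p,I}\ne0$. Put
$$
\rho(x)=\frac{\dist(x,\R\setminus I)}{|I|},\qquad\beta=\frac{\rho^{1/p}\,b}{\av{b}{p,I}},
$$
so that $\int\beta^p\le|I|$. Let $Q$ be any bounded interval. If $\dist(Q,\R\setminus I)\ge2|Q|$, then $Q$ is admissible and $\sup_Q\rho\le3\inf_{3Q}\rho$, whence $\av{\beta}{p,Q}\le2K\av{\beta}{2,3Q}$. Otherwise $\rho\le3|Q|/|I|$ on $Q$, whence $\av{\beta}{p,Q}^p\le3$. Thus $M_p\beta\le\max(2,2KM_2\beta)$. For $t\ge2$, the Calder\'on--Zygmund decomposition and the weak type of $M$ give
$$
\int_{\{\beta>t\}}\beta^p\le2t^p\,|\{M_p\beta>t\}|\le32K^2t^{p-2}\int_{\{\beta>t/(3K)\}}\beta^2 .
$$
Multiply by $\epsilon t^{\epsilon-1}$ and integrate over $2<t<N$. With $\beta_N=\min(\beta,N)$ we obtain
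$$
\int\beta^p\beta_N^\epsilon\le2\int\beta^p+\frac{32\,\epsilon K^2(3K)^{p-2+\epsilon}}{p-2}\int\beta^p\beta_N^\epsilon .
$$
Since $K^\epsilon\le e$, the last coefficient is at most $1/2$ when $\epsilon_p$ is small. Letting $N\to\infty$ gives $\int\beta^{p+\epsilon}\le4|I|$. As $\rho\ge1/4$ on $J$, we conclude that $\av{b}{p+\epsilon,J}\le C\av{b}{p,I}$.

(b) Let $A$ be the supremum of $|Q|\av{b}{2,Q}$ over the intervals $Q$ with $3Q\subset3J$. It is finite because $s(3J)<\infty$. If $Q'$ is a quarter of such a $Q$, then $9Q'\subset3J$, and H\"older's and Young's inequalities give
$$
\av{b}{2,Q'}\le\tau\av{b}{p,Q'}+C_\tau\av{b}{1,Q'}\le\tau K\av{b}{2,3Q'}+C_\tau\av{b}{1,Q'}
$$
for every $\tau>0$. Hence $A\le\frac43\tau KA+4C_\tau\int_{3J}b$, and we take $\tau=3/(8K)$.

(c) All intervals of a fixed small length are admissible. Tiling $\R$ by such intervals $J_j$ gives $\int b^p\le C\sum_js(3J_j)^{p/2}<\infty$.
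\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Resolvent estimates}

\subsection{The resolvent kernel}
For $\lambda>0$, the kernel of $(L+\lambda^2)^{-1}$ has the classical form
\begin{equation}\label{green}
l(\min(x,y))\,k(\max(x,y)),
\end{equation}
where $l$ and $k$ are positive solutions of $(b^{-2}u')'=\lambda^2u$, with $l$ nondecreasing and $k$ nonincreasing; see \cite[Chapter II.1]{BS}. We use nothing else about $k$ and $l$.

\subsection{The square root of a localized function}

\begin{lemma}\label{molecule}
Let $I\subset\R$ be a bounded interval and let $\phi\in V$ vanish on $X\setminus I$. Then for every $f\in L^2$,
$$
|(f,L^{1/2}\phi)|\le6\,|I|^{1/2}\,\|\nabla\phi\|_2\,\inf_IM_2f .
$$
\end{lemma}

\begin{proof}
By splitting $\phi$ into its positive and negative parts, it suffices to treat $\phi\ge0$ with the constant $2+\sqrt3$. Put
$$
v_\lambda=\lambda^2(L+\lambda^2)^{-1}\phi,\qquad\psi_N=\frac2\pi\int_0^N(\phi-v_\lambda)\,d\lambda .
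$$
By the spectral theorem, $\psi_N\to L^{1/2}\phi$ in $L^2$ and $\|\psi_N\|_2\le\|\nabla\phi\|_2$. Hence
$$
\int_{3I}|f\psi_N|\le(3|I|)^{1/2}\|\nabla\phi\|_2\inf_IM_2f .
$$
Since $v_\lambda\ge0$ and $\int v_\lambda\le\int\phi$, we have $\psi_N\le0$ outside $I$ and $\int\psi_N\ge0$. Therefore
\begin{equation}\label{tail}
\int_{\R\setminus I}|\psi_N|\le\int_I\psi_N\le|I|^{1/2}\|\nabla\phi\|_2 .
\end{equation}
By \eqref{green}, $v_\lambda$ is a multiple of $k$ to the right of $I$ and of $l$ to the left. So the set $\{x\notin I:|\psi_N(x)|>t\}$ consists of at most two intervals $P$, each adjacent to $I$. If $P$ is not contained in $3I$, then $|P|\ge|I|$ and
$$
\int_P|f|\le|I\cup P|\inf_IM_2f\le2|P|\inf_IM_2f .
$$
Integrating in $t$ gives
$$
\int_{\R\setminus3I}|f\psi_N|\le2\inf_IM_2f\int_{\R\setminus I}|\psi_N| .
$$
Now use \eqref{tail} and let $N\to\infty$.
\end{proof}

\subsection{Test functions}
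Let $J$ be a bounded interval meeting $X$ with $\overline{3J}\subset\XX$. Let $h$ be the continuous function which equals $1$ on $J$, vanishes outside $3J$, and is linear on the two intervals in between. Put $\eta=\eta_J=bh$. For $z\in V$ we have
$$
(\eta,\nabla z)=\int_Xhz'=-\int_Xh'z,
$$
because any end of $X$ in $\overline{3J}$ is grounded. Thus $\nabla^*\eta=-h'$ on $X$. We define
$$
u_\lambda=(L+\lambda^2)^{-1}\nabla^*\eta=L^{1/2}(L+\lambda^2)^{-1}R^*\eta .
$$

\begin{lemma}\label{test}
For $2<p\le\infty$,
$$
\|R^*\eta\|_p\le\int_0^\infty\|u_\lambda\|_p\,d\lambda\le C_p\,|J|^{1/p-1/2}s(3J)^{1/2}.
$$
\end{lemma}

\begin{proof}
The first inequality holds because $R^*\eta=\frac2\pi\int_0^\infty u_\lambda\,d\lambda$. Write $\sigma=s(3J)$ and $u=u_\lambda$. Then $\|\eta\|_2^2\le\sigma$, and
\begin{equation}\label{weak}
(\nabla u,\nabla z)+\lambda^2(u,z)=(\eta,\nabla z),\qquad z\in V.
\end{equation}
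Taking $z=u$ gives $\|\nabla u\|_2\le\sigma^{1/2}$ and $\|u\|_2\le\sigma^{1/2}/\lambda$. By \eqref{cs}, the interval $T=u(3J\cap X)$ has length at most $\sigma$.

Next take $z=\Phi(u)$, where $\Phi(t)=\int_0^t\one_{\R\setminus T}$. This function is constant on $3J\cap X$, so the right side of \eqref{weak} vanishes. Both integrands on the left are nonnegative, so $\Phi(u)=0$. Since $|\Phi(t)|\ge|t|-\sigma$, it follows that $\|u\|_\infty\le\sigma$.

Interpolating these bounds, and using also $\|u\|_p\le\lambda^{-2}\|h'\|_p$, we get
$$
\|u_\lambda\|_p\le\min\big(\lambda^{-2/p}\sigma^{1-1/p},\ 2\lambda^{-2}|J|^{1/p-1}\big).
$$
Integrate the first bound over $\lambda<(\sigma|J|)^{-1/2}$ and the second over the remaining $\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Riesz transforms}

\subsection{The range $1<p\le2$}
The following result is contained in \cite[Theorem 5.1]{CJLL}. The proof below adapts the monotonicity argument of Loomis \cite{Lo} for the Hilbert transform.

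\begin{proposition}\label{small}
The operator $R$ is of weak type $(1,1)$, and $\|R\|_{p\to p}\le C_p$ for $1<p\le2$.
\end{proposition}

\begin{proof}
Let $0\le f\in L^1\cap L^2$ and $t>0$. The rising sun lemma gives an open set $\Omega\subset\R$ with two properties. First, $f\le t$ almost everywhere outside $\Omega$. Second, each component $(\alpha,\alpha')$ is bounded and satisfies $\int_\alpha^y(f-t)\le0$ for $\alpha<y\le\alpha'$, with equality at $y=\alpha'$. Let $f_1=t$ on $\Omega$ and $f_1=f$ elsewhere. Then $|\Omega|\le\|f\|_1/t$ and $\|f_1\|_2^2\le t\|f\|_1$.

By \eqref{green}, the kernel $T(x,y)$ of $\nabla(L+\lambda^2)^{-1}$ equals $\nabla k(x)l(y)\le0$ for $y<x$ and $\nabla l(x)k(y)\ge0$ for $y>x$. Extended by zero to $y\notin X$, it is bounded and nonincreasing in $y$ on each side of $x$. For $x\in X\setminus\Omega$, integration by parts on each component of $\Omega$ gives $\int T(x,y)(f-f_1)(y)\,dy\le0$. By \eqref{rtfor}, $Rf\le R(f_1\one_X)$ almost everywhere on $X\setminus\Omega$. Hence
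$$
|\{Rf>t\}|\le|\Omega|+t^{-2}\|f_1\|_2^2\le2\|f\|_1/t .
$$
The reflection $x\mapsto-x$ gives the same bound for $\{Rf<-t\}$. The $L^p$ bounds follow by interpolation.
\end{proof}

\subsection{An oscillation estimate valid for every weight}

\begin{proposition}\label{osc}
Let $f\in L^2$. There is a number $\kappa$, equal to $0$ if $S=\infty$, such that $g=Rf-\kappa b$ satisfies
\begin{equation}\label{osc1}
\av{g-c_Jb}{2,3J}\le C_0\inf_{3J}M_2f
\end{equation}
for every bounded interval $J\subset\R$. Here $C_0$ is an absolute constant, $c_J=s(3J)^{-1}\int_{3J}gb$ if $J$ is admissible and $s(3J)>0$, and $c_J=0$ otherwise.
\end{proposition}

\begin{proof}
Put $I=3J$ and $m_I=|I|^{1/2}\inf_IM_2f$. We may assume that $I$ meets $X$.

\textbf{Intervals with $\overline I\subset\XX$.} Let
$$
\kappa_I=s(I)^{-1}\int_Ib\,Rf,\qquad\xi=(Rf-\kappa_Ib)\one_I,\qquad\phi(x)=\int_{-\infty}^x\xi b .
$$
Since $(\xi,b)=0$, the function $\phi$ vanishes outside $I$ and at the ends of $X$. So $\phi\in V$ and $\nabla\phi=\xi$. Then $\|\xi\|_2^2=(Rf,\nabla\phi)=(f,L^{1/2}\phi)$, and Lemma~\ref{molecule} gives
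\begin{equation}\label{osc2}
\|Rf-\kappa_Ib\|_{L^2(I)}\le6m_I .
\end{equation}
This proves \eqref{osc1} for admissible $J$, whatever the value of $\kappa$.

\textbf{Intervals with $\overline I\not\subset\XX$.} Now $\overline I$ contains a finite free end, say $x_-$, and so $S=\infty$ and $g=Rf$. For a compact set $E\subset I\cap X$ put $\xi=\one_ERf$ and $\phi(x)=-\int_x^{x_+}\xi b$. This function is bounded and vanishes near $x_+$ and on $X\setminus I$. As $x_-$ is free, $\phi\in V$. The same argument gives $\|Rf\|_{L^2(E)}\le6m_I$, and we let $E$ increase to $I\cap X$.

\textbf{Intervals with $s(I)>S/2$.} These occur only if $S<\infty$, and their lengths have a positive infimum. Fix one of them, $I_0$, whose length is at most twice this infimum, and set $\kappa=\kappa_{I_0}$. Any $I$ with $s(I)>S/2$ meets $I_0$, so $I_0\subset5I$. By \eqref{osc2} applied to $5I$,
$$
|\kappa-\kappa_{5I}|\,s(I_0)^{1/2}\le\|Rf-\kappa_{5I}b\|_{L^2(I_0)}\le6m_{5I}.
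$$
Since $\|b\|_2^2=S<2s(I_0)$, a second use of \eqref{osc2} gives
$$
\|g\|_{L^2(I)}\le6(1+\sqrt2)m_{5I}\le Cm_I .\qedhere
$$
\end{proof}

Note that $g\in L^2$ and $Rf=\Pi g$, by Lemma~\ref{hodge}.

\begin{proposition}\label{sparse}
Let $f$ and $g$ be as in Proposition~\ref{osc}, and let $2<p<\infty$. Suppose that $0\le\psi\le\Psi$, that $\Psi\in L^{p',\infty}(\R)$, and that
\begin{equation}\label{major}
\av{b\psi}{1,J}\le\av{b}{2,3J}\,\inf_J\Psi\quad\text{for all admissible }J.
\end{equation}
Then $\int|g|\psi\le C\int\Psi\,M_2f$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
We may assume $f\ne0$. Put $F=C_0M_2f$ and $F_J=\inf_{3J}F>0$. Define the \emph{children} of an interval $J$ to be the maximal dyadic subintervals $J'$ of $J$ such that
$$
\av{g-c_Jb}{2,3J'}>4F_J .
$$
By \eqref{osc1} they are proper subintervals, and by the weak type of $M$ their total length is at most $\frac38|J|$. Let $E_J$ be the part of $J$ that they do not cover. Then $|g-c_Jb|\le4F_J\le4F$ almost everywhere on $E_J$.

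For a child $J'$ we have $s(3J')>0$, and maximality gives $\av{g-c_Jb}{2,3J'}\le4\sqrt2F_J$. If $J'$ is admissible, then $(c_{J'}-c_J)b$ is the orthogonal projection of $g-c_Jb$ onto $b$ in $L^2(3J')$. Hence
$$
|c_{J'}-c_J|\,\av{b}{2,3J'}\le6\inf_{J'}F .
$$
If $J'$ is not admissible, then neither is $J$, and $c_{J'}=c_J=0$.

Start from an interval $J_0$, and form its children, their children, and so on. The sets $E_J$ are disjoint, they cover almost all of $J_0$, and $|E_J|\ge|J|/2$. Let $\mathcal F$ be the family of admissible descendants of $J_0$. Summing the differences $c_{J'}-c_J$ along the chain of intervals containing a given point, we find
$$
|g|\le|c_{J_0}|\,b+4F+6\sum_{J\in\mathcal F}\frac{\inf_JF}{\av{b}{2,3J}}\,b\,\one_J
$$
almost everywhere on $J_0$. Multiply by $\psi$ and integrate over $J_0$. By \eqref{major}, the sum contributes at most
$$
6\sum_{J\in\mathcal F}|J|\,\inf_JF\,\inf_J\Psi\le12\int F\Psi .
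$$
The term $4F$ contributes at most $4\int F\Psi$. The first term vanishes unless $J_0$ is admissible, and in that case it contributes at most
$$
|J_0|\,\av{g}{2,3J_0}\inf_{J_0}\Psi\le|J_0|^{1/2-1/p'}\|g\|_2\|\Psi\|_{p',\infty}.
$$
This tends to $0$ as $J_0$ increases to $\R$.
\end{proof}

\subsection{The range $p>2$}

\begin{theorem}\label{main}
Let $L$ be any of the operators of Section~\ref{opdef}, and let $2<p<\infty$. Then
$$
C_p^{-1}\max(K_p,H_p)\le\|R\|_{p\to p}\le C_p\,H_pK_p^{\,p},
$$
where $C_p$ depends only on $p$. In particular, $R$ is bounded on $L^p$ if and only if $K_p<\infty$ and either $S=\infty$ or $b\in L^{p'}$.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} Suppose that $\overline{3J}\subset\XX$ and $s(3J)\le\theta S$, where $0<\theta<1$. By Lemma~\ref{hodge},
\begin{equation}\label{below}
\Pi\eta_J\ge(1-\theta)\,b\quad\text{on }J .
\end{equation}
Since $\Pi\eta_J=R(R^*\eta_J)$, Lemma~\ref{test} gives
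\begin{equation}\label{theta}
\av{b}{p,J}\le\frac{C_p}{1-\theta}\,\|R\|_{p\to p}\,\av{b}{2,3J}.
\end{equation}
With $\theta=1/2$ this reads $K_p\le C_p\|R\|_{p\to p}$, and in particular $1\le C_p\|R\|_{p\to p}$. By Proposition~\ref{small},
$$
H_p\le1+\|R\|_{p\to p}\|R\|_{p'\to p'}\le C_p\|R\|_{p\to p}.
$$

\textbf{Upper bound.} Let $p<q\le\infty$ with $K_q<\infty$, and let $f\in L^2\cap L^p$. For $0\le\psi\in L^{p'}$, H\"older's inequality shows that $\Psi=K_qM_{q'}\psi$ satisfies \eqref{major}. Moreover
$$
\|M_{q'}\psi\|_{p'}\le\Big(\frac{2p'}{p'-q'}\Big)^{1/q'}\|\psi\|_{p'},\qquad\|M_2f\|_p\le C_p\|f\|_p .
$$
Proposition~\ref{sparse} therefore bounds $\|g\|_p$. As $Rf=\Pi g$ and $\|\Pi\|_{p\to p}\le2H_p$, we obtain
\begin{equation}\label{pq}
\|R\|_{p\to p}\le C_p\,H_pK_q\,(p'-q')^{-1/q'} .
\end{equation}
Now take $q=p+\epsilon$ as in Lemma~\ref{gehring}(a). Then $K_q\le C_pK_p$, $p'-q'\ge\epsilon/p^2$ and $1/q'\le1/p'+\epsilon$. So
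$$
(p'-q')^{-1/q'}\le C_p\,\epsilon^{-1/p'}\le C_pK_p^{\,p-1},
$$
which proves the upper bound. The last assertion follows from Lemma~\ref{gehring}(c).
\end{proof}

By Section~\ref{volume}, and since $1-p'=-1/(p-1)$, Theorem~\ref{main} contains Theorem~\ref{mr} apart from the optimality of the exponents. We prove that next.

\subsection{Optimality of the exponents}

\begin{proposition}\label{sharp}
Let $2<p<\infty$. There are two sequences of weights on $\R$, each with $S=\infty$ and $K_p\to\infty$, such that $\|R\|_{p\to p}\ge C^{-1}K_p^{\,p}$ along the first, and $\|R\|_{p\to p}\le C_\epsilon K_p^{1+\epsilon}$ for every $\epsilon>0$ along the second.
\end{proposition}

\begin{proof}
In both cases $X=\R$, and the weight is recovered from $dr=b\,dx$ and $w=1/b$. Constants are independent of the integer $N\ge2$.

First let $b=|x|^{-\delta}$ with $\delta=(1-1/N)/p$. If $\dist(J,0)\ge|J|$, then $b$ is comparable to a constant on $J$. Otherwise $\av{b}{p,J}\le CN^{1/p}|J|^{-\delta}$, while $b\ge(3|J|)^{-\delta}$ on $3J$. Hence $K_p^{\,p}\le CN$.

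Let $J_j=[-2^j,2^j]$ and $f_j=R^*\eta_{J_j}$ for $1\le j\le N$, and put $f=\sum_jf_j$. We have $s(3J_j)\le C2^{j(1-2/p)}$. The $L^2$ bound for $R^*$ and Lemma~\ref{test} give
$$
\|f_j\|_2\le C2^{j(1/2-1/p)},\qquad\|f_j\|_\infty\le C2^{-j/p}.
$$
Use the first bound when $2^j\le t$ and the second when $2^j>t$. This shows that the decreasing rearrangement of $f$ satisfies
$$
f^*(t)\le C\min\big(1,\ t^{-1/p},\ 2^{N(1/2-1/p)}t^{-1/2}\big),
$$
so that $\|f\|_p^p\le CN$. On the other hand, $Rf=\sum_j\eta_{J_j}$ equals $Nb$ on $[-1,1]$, and $\int_{-1}^1b^p=2N$. Thus $\|R\|_{p\to p}\ge N/C\ge K_p^{\,p}/C$. Theorem~\ref{main} then shows that $K_p\to\infty$.

Next let $b^2=1+N\one_{[0,1]}$. The interval $J=[0,N]$ gives $K_p\ge N^{1/2-1/p}/C$, and clearly $K_\infty\le(1+N)^{1/2}$. By \eqref{pq} with $q=\infty$, we have $\|R\|_{p_1\to p_1}\le C_{p_1}N^{1/2}$ for every finite $p_1>p$. Interpolating with $L^2$ and taking $p_1$ large gives $\|R\|_{p\to p}\le C_\epsilon N^{(1/2-1/p)(1+\epsilon)}$.
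\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Consequences and generalizations}

\subsection{Examples}
We first recover the ranges found in \cite{HS, Ni, He1}. Let $w=(1+|r|)^{d_\pm-1}$ for $\pm r>0$, and put $d=\min(d_+,d_-)>1$ and $\delta=1-1/d$. For each fixed $a>0$, the function $b$ is comparable to a constant on $J$, uniformly over the intervals with
\begin{equation}\label{far}
\dist(J,0)\ge\tfrac12|J|-a .
\end{equation}
If $d>2$, then $S<\infty$. Choose $a$ with $s([-a,a])>S/2$. Every admissible interval then satisfies \eqref{far}, so $K_\infty<\infty$, and condition (ii) gives $p<d$.

If $d\le2$, then $S=\infty$, and the intervals violating \eqref{far} reduce condition (i) to
$$
\av{(1+x)^{-\delta}}{p,[0,t]}\le C\av{(1+x)^{-\delta}}{2,[0,t]},\qquad t\ge1 .
$$
For $d<2$ this holds exactly when $p\delta<1$, that is, $p<d/(d-1)$. For $d=2$ it fails for all $p>2$.

\begin{corollary}\label{closed}
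Let $w=(1+r^2)^{(d-1)/2}\log^\gamma(e+r^2)$ with $d>2$ and $\gamma\in\R$. The Riesz transform is bounded on $L^p$ exactly for $1<p<d$ if $\gamma\le d-1$, and exactly for $1<p\le d$ if $\gamma>d-1$.
\end{corollary}

\begin{proof}
Again $S<\infty$ and $b$ is comparable to a constant on the intervals \eqref{far}, so $K_\infty<\infty$. The function $w^{-1/(p-1)}$ is integrable if and only if $p<d$, or $p=d$ and $\gamma>d-1$.
\end{proof}

\begin{corollary}\label{unimodal}
Suppose that the weight $w$ is nondecreasing on $(-\infty,r_0)$ and nonincreasing on $(r_0,\infty)$ for some $r_0\in[-\infty,\infty]$. Then $\|R\|_{p\to p}\le C_p$ for all $1<p<\infty$, with $C_p$ independent of $w$.
\end{corollary}

\begin{proof}
Here $S=\infty$. For almost every $x$ in an admissible interval $J$, we have $b\ge b(x)$ on one of the outer thirds of $3J$. So $K_\infty\le\sqrt3$.
\end{proof}

\begin{remark}
For smooth log-concave weights this is Bakry's theorem \cite{Ba} on the line. Corollary~\ref{unimodal} requires no convexity and allows arbitrarily large jumps.
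\end{remark}

\subsection{Openness, stability and gradient estimates}

\begin{corollary}\label{open}
If $S=\infty$, the set of $p>2$ for which $R$ is bounded on $L^p$ is open.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{gehring}(a).
\end{proof}

\begin{corollary}\label{stable}
If two weights satisfy $A^{-1}w\le\tilde w\le Aw$ for some $A\ge1$, then their Riesz transforms are bounded for the same exponents.
\end{corollary}

\begin{proof}
Suppose that the Riesz transform of $w$ is bounded on $L^p$, where $p>2$. Condition (ii) passes to $\tilde w$ at once. Let $I$ satisfy $\int_I\tilde w^{-1}\le\frac12\int_\R\tilde w^{-1}$. Then $\int_Iw^{-1}\le\theta\int_\R w^{-1}$ with $\theta=1-1/(2A^2)$. Cut the middle third of $I$ with respect to $\tilde w\,dr$ into $\lceil A^2\rceil$ intervals of equal $\mu$-measure. Each is the middle third, with respect to $\mu$, of a subinterval of $I$ whose measure is comparable to that of $I$. Applying \eqref{theta} to each piece and summing gives condition (i) for $\tilde w$.
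\end{proof}

The next corollary is a criterion of the type proved in \cite{ACDH, CJKS}. It holds at a fixed exponent and without geometric hypotheses.

\begin{corollary}\label{gradient}
Let $2<p<\infty$. Then $R$ is bounded on $L^p$ if and only if $\Pi$ is bounded on $L^p$ and $\sup_{t>0}t^{1/2}\|\nabla e^{-tL}\|_{p\to p}<\infty$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{main} and the bounded analyticity of $e^{-tL}$ on $L^p$ \cite{Ste}. Conversely, the gradient estimate gives $\|\lambda\nabla(L+\lambda^2)^{-1}\|_{p\to p}\le C$. With the notation of Lemma~\ref{test}, the function $\nabla u_\lambda=RL(L+\lambda^2)^{-1}R^*\eta$ tends in $L^2$ to $\Pi\eta$ as $\lambda\to0$, and to $0$ as $\lambda\to\infty$. Therefore
$$
\Pi\eta=2\int_0^\infty\lambda\nabla(L+\lambda^2)^{-1}u_\lambda\,d\lambda .
$$
Lemma~\ref{test} and \eqref{below} now give $K_p<\infty$, and Theorem~\ref{main} applies.
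\end{proof}

\subsection{Restricted weak type}
Theorem~\ref{main} has an exact analogue in Lorentz spaces. For $p>2$ it contains the endpoint estimate of \cite{He1}.

\begin{theorem}\label{lorentz}
Let $2<p<\infty$. Then $R$ is bounded from $L^{p,1}$ to $L^{p,\infty}$ if and only if
\begin{equation}\label{weakrh}
\|b\one_J\|_{p,\infty}\le C|J|^{1/p}\av{b}{2,3J}\quad\text{for all admissible }J,
\end{equation}
and either $S=\infty$ or $b\in L^{p',\infty}$.
\end{theorem}

\begin{proof}
Suppose that $R$ is bounded. We have
$$
\|R^*\eta_J\|_{p,1}\le C\|R^*\eta_J\|_2^{2/p}\|R^*\eta_J\|_\infty^{1-2/p}\le C|J|^{1/p-1/2}s(3J)^{1/2}
$$
by Lemma~\ref{test}, so \eqref{below} gives \eqref{weakrh}. By Proposition~\ref{small}, duality and interpolation, $R^*$ is bounded on $L^{p,1}$. Hence $\Pi=RR^*$ maps $L^{p,1}$ to $L^{p,\infty}$. If $S<\infty$, this forces $b\in L^{p',\infty}$.

For the converse, let $f\in L^2\cap L^{p,1}$ and let $g=Rf-\kappa b$ be as in Proposition~\ref{osc}. If $E$ has finite measure, then \eqref{weakrh} shows that $\psi=\one_E$ and $\Psi=C(M\one_E)^{1/p'}$ satisfy \eqref{major}. Therefore
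$$
\int_E|g|\le C\|M_2f\|_{p,1}\|\Psi\|_{p',\infty}\le C\|f\|_{p,1}|E|^{1/p'} .
$$
So $\|g\|_{p,\infty}\le C\|f\|_{p,1}$, which finishes the proof if $S=\infty$.

Let $S<\infty$. The proof of Lemma~\ref{gehring}(c) shows that $b\in L^{p,\infty}$, so it remains to bound $\kappa$. By \eqref{weakrh}, $K_q<\infty$ for $2<q<p$. Lemma~\ref{gehring}(b) then shows that $\psi=b$ and $\Psi=CMb$ satisfy \eqref{major}. Since $(Rf,b)=0$, we conclude that
$$
|\kappa|S=|(g,b)|\le C\|M_2f\|_{p,1}\|Mb\|_{p',\infty}\le C\|f\|_{p,1}\|b\|_{p',\infty}.\qedhere
$$
\end{proof}

\begin{thebibliography}{CDLY}

\bibitem[ACDH]{ACDH} P.~Auscher, T.~Coulhon, X.~T. Duong and S.~Hofmann, Riesz transform on manifolds and heat kernel regularity, \emph{Ann. Sci. \'Ecole Norm. Sup.}, 37:911--957, (2004).

\bibitem[Ba]{Ba} D.~Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, in \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math., 1247:137--172, Springer, (1987).

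\bibitem[BFP]{BFP} F.~Bernicot, D.~Frey and S.~Petermichl, Sharp weighted norm estimates beyond Calder\'on--Zygmund theory, \emph{Anal. PDE}, 9:1079--1113, (2016).

\bibitem[BBK]{BBK} J.~Bj\"orn, S.~Buckley and S.~Keith, Admissible measures in one dimension, \emph{Proc. Amer. Math. Soc.}, 134:703--705, (2006).

\bibitem[BS]{BS} A.~N. Borodin and P.~Salminen, \emph{Handbook of Brownian motion: facts and formulae}, second edition, Birkh\"auser, (2002).

\bibitem[CCH]{CCH} G.~Carron, T.~Coulhon and A.~Hassell, Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends, \emph{Duke Math. J.}, 133:59--93, (2006).

\bibitem[CDLY]{CDLY} P.~Chen, X.~T. Duong, J.~Li and L.~Yan, Riesz transforms on complete Riemannian manifolds for $p>2$, \emph{preprint}, arXiv:2611.35488, (2026).

\bibitem[CJLL]{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, \emph{preprint}, arXiv:2609.23503, (2026).

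\bibitem[CJKS]{CJKS} T.~Coulhon, R.~Jiang, P.~Koskela and A.~Sikora, Gradient estimates for heat kernels and harmonic functions, \emph{J. Funct. Anal.}, 278:108398, (2020).

\bibitem[Ge]{Ge} F.~W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, \emph{Acta Math.}, 130:265--277, (1973).

\bibitem[HS]{HS} A.~Hassell and A.~Sikora, Riesz transforms in one dimension, \emph{Indiana Univ. Math. J.}, 58:823--852, (2009).

\bibitem[He1]{He1} D.~He, Some remarks on the Riesz and reverse Riesz transforms on broken line, \emph{preprint}, arXiv:2503.14885, (2025).

\bibitem[He2]{He2} D.~He, Sharp Riesz and reverse Riesz inequalities for degenerate elliptic operators of Grushin type, \emph{preprint}, arXiv:2607.15599, (2026).

\bibitem[Iw]{Iw} T.~Iwaniec, The Gehring lemma, in \emph{Quasiconformal mappings and analysis}, 181--204, Springer, (1998).

\bibitem[IN]{IN} T.~Iwaniec and C.~A. Nolder, Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 10:267--282, (1985).

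\bibitem[Le]{Le} A.~K. Lerner, A pointwise estimate for the local sharp maximal function with applications to singular integrals, \emph{Bull. London Math. Soc.}, 42:843--856, (2010).

\bibitem[Lo]{Lo} L.~H. Loomis, A note on the Hilbert transform, \emph{Bull. Amer. Math. Soc.}, 52:1082--1086, (1946).

\bibitem[Ni]{Ni} D.~Nix, \emph{The resolvent and Riesz transform on connected sums of manifolds with different asymptotic dimensions}, PhD thesis, Australian National University, (2019).

\bibitem[Sh]{Sh} Z.~Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, \emph{Ann. Inst. Fourier (Grenoble)}, 55:173--197, (2005).

\bibitem[Ste]{Ste} E.~M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, (1970).

\bibitem[Str]{Str} R.~S. Strichartz, Analysis of the Laplacian on the complete Riemannian manifold, \emph{J. Funct. Anal.}, 52:48--79, (1983).

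\end{thebibliography}
\end{document}
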